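\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\xb}{\overline{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
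\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\loc}{loc}

\begin{document}
\title[Iwasawa invariants of Kato's zeta elements]{Iwasawa invariants of Kato's zeta elements via a single Beilinson--Kato class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23 (Primary); 11F33 (Secondary)}
\keywords{Kato's main conjecture, zeta elements, congruences of modular forms}

\begin{abstract}
We give a short proof of the theorem of Kim, Lee and Ponsinet on the Iwasawa invariants of Kato's zeta elements for congruent newforms, including the transfer of Kato's main conjecture from one form to another. The congruence between two zeta elements is obtained by mapping one integral Beilinson--Kato class to both forms. The proof uses no Ihara's lemma, no canonical periods, and no zeta morphism over a Hecke algebra or a deformation ring.
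\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
Let $p\geq 5$ be a prime. Greenberg and Vatsal \cite{gv} showed that, when $\mu=0$, the cyclotomic main conjecture passes from an ordinary elliptic curve to the curves congruent to it. Emerton, Pollack and Weston \cite{epw} extended this to Hida families. Kim, Lee and Ponsinet \cite[Theorem 2.1]{klp} proved a theorem of the same kind for Kato's main conjecture, which treats ordinary and non-ordinary primes alike. We give a short proof of their theorem, with the same hypotheses and conclusions (Theorem \ref{thm:main}).

The difficulty is to show that congruent newforms $f$ and $g$ have congruent zeta elements once the bad Euler factors are removed. In \cite[\S4]{klp} this takes three steps. The zeta elements are normalized by the cohomology classes that define canonical periods. A zeta morphism is constructed over a localized Hecke algebra and proved to be integral. Finally, Ihara's lemma compares the lattices at different levels. Two observations make all three steps unnecessary.

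First, lattices need not be compared. Let $H$ be the cohomology of a modular curve of common level. Kato's formula for the image of a Beilinson--Kato class under a map $\varphi\colon H\to V_f$ is linear in $\varphi$, so it holds for every equivariant $\varphi$, however normalized. The main conjecture is unchanged when the lattice is scaled, so we may take the lattice to be $\varphi(H)$.

Second, one class is enough. Choose a Manin symbol whose component of the relevant sign is residually non-zero, and let $Z$ be the integral Beilinson--Kato class attached to it. Its two images are
\[
\varphi_f(Z)=u\,\Ec_f\,\z_f,\qquad \varphi_g(Z)=u\,\Ec_g\,\z_g,
\]
where $\z_f,\z_g$ are the zeta elements, $\Ec_f,\Ec_g$ are products of Euler factors, and $u$ is Kato's smoothing factor. By mod $p$ multiplicity one, $\varphi_f$ and $\varphi_g$ can be chosen to be congruent, and then so are the two images. The factor $u$ is the same for both forms and has $\mu=0$. We never divide by it, so no question of integrality in families arises.

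The closest earlier work is the following.
\begin{itemize}
\item Lemma \ref{lem:key} extends \cite[Lemma 13.10]{kato} from the level of the newform to its multiples, by Kato's method. Fukaya and Kato \cite{fk} assembled the classes attached to Manin symbols into a Hecke-equivariant zeta map.
\item The algebraic deduction of the theorem from the congruence is that of \cite{klp}, which builds on \cite{gv} and \cite{kurihara}. We reprove it in \S\S\ref{sec:local}, \ref{sec:H2} and \ref{sec:lambda} and claim no novelty for it.
\item Nakamura \cite{nakamura} proved the congruence in all weights and levels, under conditions on the residual representation at $p$. He uses completed cohomology and the $p$-adic Langlands correspondence; see also Colmez--Wang \cite{cw}. Fouquet \cite{fouquet} transfers the main conjecture without assuming $\mu=0$, under further local conditions, using Taylor--Wiles--Kisin systems. These methods prove more in other directions and are much heavier.
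\item For many forms with trivial character, one component of the main conjecture is now known outright; see \cite{clw} and \cite{xu}. We do not use these results.
\end{itemize}

The paper is arranged as follows.
\begin{enumerate}
\item The remainder of \S1 fixes conventions and quotes Kato's results, and \S\ref{sec:main} states the theorem.
\item \S\ref{sec:local} treats the Euler factors.
\item \S\ref{sec:zeta} proves the congruence. This is the new part.
\item \S\ref{sec:H2} and \S\ref{sec:lambda} deduce the theorem.
\item Appendix \ref{app} checks a point about the image hypothesis in Kato's bound, which concerns \cite{klp} equally (Remark \ref{rem:image}).
\end{enumerate}

\begin{notation}
We fix embeddings of $\overline{\Q}$ in $\mathbb{C}$ and in $\overline{\Q}_p$. Let $F_\pi/\Q_p$ be a finite extension containing the coefficients of the forms under discussion, with ring of integers $\Oc$, uniformizer $\pi$ and residue field $\F$. We only compare two forms at a time. Enlarging $F_\pi$ does not affect $\lambda$-invariants, the vanishing of $\mu$-invariants, or the main conjecture.
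\end{notation}

\subsection{Galois representations}
Let $f=\sum a_n(f)q^n$ be a newform of weight $k\geq2$, character $\psi_f$ and level $N_f$ prime to $p$, and let $f^*=\sum\overline{a_n(f)}q^n$. Let $V_f$ be its cohomological Galois representation over $F_\pi$, as in \cite[\S8.3]{kato}. Its dual is $V_{f^*}(k-1)$. For every prime $\ell\neq p$, with inertia group $I_\ell$ and arithmetic Frobenius $\Frob_\ell$, we have
\begin{equation}\label{eq:frob}
\det\bigl(1-\Frob_\ell^{-1}Y\mid V_f^{I_\ell}\bigr)=1-a_\ell(f)Y+\psi_f(\ell)\ell^{k-1}Y^2,
\end{equation}
where $\psi_f(\ell)=0$ if $\ell\mid N_f$; see \cite{carayol} and \cite[\S14.10]{kato}. Let $T_f$ be any Galois-stable lattice in $V_f$, and let $\rb$ be the representation on $T_f/\pi$. The following is in force throughout.

\begin{assu}\label{assu}
$\SL_2(\F_p)$ is contained in the image of $\rb$.
\end{assu}

In particular $\rb$ and $V_f$ are absolutely irreducible, and any two stable lattices in $V_f$ are scalar multiples of each other. Superscripts $\pm$ denote eigenspaces of complex conjugation and the projections to them. Both $T_f^+$ and $T_f^-$ have rank one.

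\subsection{Iwasawa cohomology}
Write $\Gal(\Q(\zeta_{p^\infty})/\Q)=\Delta\times\Gamma$ with $\#\Delta=p-1$, and let $\sigma_a$ be the element corresponding to $a\in\Z_p^\times$. Let $\omega$ be the Teichm\"uller character. Fix $i\in\{0,\dots,p-2\}$ and put $\eps=(-1)^i$. Let $\Lambda_i\simeq\Oc[[\Gamma]]\simeq\Oc[[X]]$ be the $\omega^i$-component of $\Oc[[\Delta\times\Gamma]]$, where $1+X$ generates $\Gamma$. Characteristic ideals and Iwasawa invariants are taken over $\Lambda_i$.

Let $S$ be a finite set of primes containing $p$, let $\Q_S$ be the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$, and let $j\colon\Spec\Z[1/S]\to\Spec\Z[1/p]$ be the inclusion. For a finitely generated $\Oc$-module $T$ with a continuous action of $\Gal(\Q_S/\Q)$, put
\begin{align*}
\HH^a(T)&=\Bigl(\varprojlim_n\rH^a_{\text{\'et}}\bigl(\Z[\zeta_{p^n},1/p],j_*T(1)\bigr)\Bigr)^{\omega^i},\\
\HH^a_S(T)&=\Bigl(\varprojlim_n\rH^a\bigl(\Q_S/\Q(\zeta_{p^n}),T(1)\bigr)\Bigr)^{\omega^i}.
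\end{align*}
These are finitely generated $\Lambda_i$-modules, and the first does not depend on $S$. Note that a Tate twist is built into the notation. Put $\HH^1(V_f)=\HH^1(T_f)[1/p]$.

\subsection{Zeta elements and the main conjecture}\label{subsec:kato}
Let $\chi$ run over the Dirichlet characters modulo $p^n$, $n\geq1$, with $\chi|_\Delta=\omega^{-i}$. Let $S(f)$ be the one-dimensional $f$-quotient of the space of modular forms \cite[\S6.3]{kato}. For $x\in\HH^1(V_f)$, the dual exponential of the $n$-th layer of $x$ lies in $(S(f)\otimes F_\pi)\otimes_\Q\Q(\zeta_{p^n})$. Let $\exp^*_\chi(x)\in S(f)\otimes\overline{\Q}_p$ be its image under
$v\otimes y\mapsto\sum_{b\in(\Z/p^n)^\times}\chi(b)\sigma_b(y)v$. Then
\begin{equation}\label{eq:equivariance}
\exp^*_\chi(\sigma_ax)=\chi(a)^{-1}\exp^*_\chi(x).
\end{equation}
We write $\per_\chi(x)=w$ to mean that $\exp_\chi^*(x)$ is defined over $\overline{\Q}$ and that its period, a class in complex Betti cohomology, has $\eps$-part $w$. By the Eichler--Shimura isomorphism, $w$ determines $\exp^*_\chi(x)$.

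\begin{thm}[{\cite[Theorems 12.4, 12.5.(1) and 13.5]{kato}}]\label{thm:kato}
$ $
\begin{enumerate}
\item $\HH^1(T_f)$ is free of rank one and $\HH^2(T_f)$ is torsion over $\Lambda_i$.
\item There is an $F_\pi$-linear map $V_f\to\HH^1(V_f)$, $\gamma\mapsto\z_\gamma$, which vanishes on $V_f^{-\eps}$ and satisfies
\[
\per_\chi(\z_\gamma)=L^{(p)}(f^*,\chi,k-1)\,\gamma^\eps
\]
for all $\chi$ and all Betti classes $\gamma$ defined over the Hecke field of $f$. Here $L^{(m)}$ omits the Euler factors at the primes dividing $m$.
\item \textup{(Jacquet--Shalika, Rohrlich)} These $L$-values are non-zero for infinitely many $\chi$.
\end{enumerate}
\end{thm}

A non-zero element of $\Lambda_i[1/p]$ has only finitely many zeros. Hence Theorem \ref{thm:kato} and \eqref{eq:equivariance} give, for $x\in\HH^1(V_f)$,
\begin{equation}\label{eq:unique}
\exp^*_\chi(x)=0\text{ for all }\chi\quad\Longrightarrow\quad x=0.
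\end{equation}

\begin{defn}\label{defn:zeta}
A \textbf{zeta element} for $T_f$ is an element $\z_f=\z_\gamma$, where $\gamma\in T_f$ and $\gamma^\eps$ generates $T_f^\eps$.
\end{defn}

It is non-zero and unique up to $\Oc^\times$. It lies in $\HH^1(T_f)$, as we reprove in Theorem \ref{thm:congruence}. Replacing $T_f$ by $aT_f$ replaces $\z_f$ by $a\z_f$. So \emph{the modules $\HH^1(T_f)/\Lambda_i\z_f$ and $\HH^2(T_f)$ are, up to isomorphism, independent of the lattice}.

\begin{conj}[{$\omega^i$-component of \cite[Conjecture 12.10]{kato}}]\label{conj}
\[
\chr\bigl(\HH^1(T_f)/\Lambda_i\z_f\bigr)=\chr\HH^2(T_f).
\]
\end{conj}

\begin{thm}[Kato]\label{thm:bound}
$ $
\begin{enumerate}
\item $\chr\HH^2(T_f)$ divides $\chr(\HH^1(T_f)/\Lambda_i\z_f)$ in $\Lambda_i[1/p]$.
\item If $\mu(\HH^1(T_f)/\Lambda_i\z_f)=0$, then $\mu(\HH^2(T_f))=0$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:image}
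Part (1) is \cite[Theorem 12.5.(3)]{kato}, in which the local term at $p$ vanishes because $p\nmid N_f$. Part (2) is a special case of \cite[Theorem 12.5.(4)]{kato} in the form quoted in \cite{klp}. Kato's own hypothesis there is that the image of $G_{\Q(\zeta_{p^\infty})}$ contains $\SL_2(\Z_p)$. This does not follow from Assumption \ref{assu} by group theory alone when $p=5$, since $\SL_2(\F_5)$ lifts to characteristic zero. For completeness, Appendix \ref{app} proves (2) under Assumption \ref{assu}. A reader who grants Kato's bound as \cite{klp} does can skip it.
\end{rem}

\section{The main result}\label{sec:main}
Let $S_k(\rb)$ denote the set of newforms of weight $k$, level prime to $p$ and residual representation $\rb$.

\begin{thm}[Kim--Lee--Ponsinet]\label{thm:main}
Suppose that
\begin{itemize}
\item $2\leq k\leq p-1$ and $\rb$ satisfies Assumption \ref{assu};
\item $\mu(\HH^1(T_{f_0})/\Lambda_i\z_{f_0})=0$ for some $f_0\in S_k(\rb)$.
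\end{itemize}
Then:
\begin{enumerate}
\item $\mu(\HH^1(T_f)/\Lambda_i\z_f)=\mu(\HH^2(T_f))=0$ for every $f\in S_k(\rb)$;
\item $\lambda(\HH^1(T_f)/\Lambda_i\z_f)-\lambda(\HH^2(T_f))$ does not depend on $f\in S_k(\rb)$;
\item if Conjecture \ref{conj} is true for some member of $S_k(\rb)$, it is true for every member.
\end{enumerate}
\end{thm}

The proof is completed in \S\ref{sec:lambda}.

\begin{rem}
In \cite{klp} the theorem is stated for $T_f(k-r)$ with any $1\leq r\leq k-1$, while our notation takes $r=k-1$. Nothing is lost. Tensoring with $(\zeta_{p^n})_n^{\otimes m}$ identifies the Iwasawa cohomology of $T_f(1)$ with that of $T_f(1+m)$, semilinearly for $\sigma_a\mapsto a^{-m}\sigma_a$. It matches the zeta elements by their definition, shifts $i$ by $m$, and preserves $\mu$, $\lambda$ and equalities of characteristic ideals. Since $i$ is arbitrary, every pair $(r,i)$ is covered.
\end{rem}

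\section{Euler factors away from \texorpdfstring{$p$}{p}}\label{sec:local}
For a prime $\ell\neq p$, put
\[
\Ec_\ell(f)=1-\overline{a_\ell(f)}\,\ell^{1-k}\sigma_\ell^{-1}+\overline{\psi_f(\ell)}\,\ell^{1-k}\sigma_\ell^{-2}\in\Lambda_i .
\]
Substituting $\chi(\ell)$ for $\sigma_\ell^{-1}$ gives the inverse of the $\ell$-factor of $L(f^*,\chi,k-1)$.

\begin{lem}\label{lem:local}
$ $
\begin{enumerate}
\item If $a>1$ is an integer prime to $p$, then $\sigma_a$ is transcendental over $\F$ in the domain $\Lambda_i/\pi$. In particular $\pi\nmid\Ec_\ell(f)$.
\item The endomorphism $\alpha_\ell=1-\Frob_\ell\otimes\,\sigma_\ell^{-1}$ of $(T_f)_{I_\ell}\otimes_\Oc\Lambda_i$ is injective. Its cokernel is torsion, with characteristic ideal $(\Ec_\ell(f))$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The image of $\sigma_a$ is a non-zero scalar times an element of $\Gamma$ of infinite order, and $\F[\Gamma]$ embeds in $\F[[\Gamma]]$.

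(2) Filter the coinvariants $(T_f)_{I_\ell}$ by the torsion submodule and its multiples by powers of $\pi$. On the free graded piece, $\alpha_\ell$ has determinant $\Ec_\ell(f)$. This follows from \eqref{eq:frob} for $f^*$, because $(V_f)_{I_\ell}$ is dual to $V_{f^*}(k-1)^{I_\ell}$. On each other piece the determinant is a polynomial in $\sigma_\ell^{-1}$ over $\F$ with constant term $1$. By (1), $\alpha_\ell$ is injective with finite cokernel there. The snake lemma finishes the proof.
\end{proof}

\section{The zeta element side}\label{sec:zeta}
Let $M\geq5$ be prime to $p$, and let $S$ be the set of primes dividing $Mp$. Put
\[
H=\rH^1_{\text{\'et}}\bigl(Y_1(M)_{\overline{\Q}},\Sym^{k-2}\mathcal{H}^1_p\bigr)\otimes_{\Z_p}\Oc,
\]
where $\mathcal{H}^1_p$ is the relative $\rH^1$ of the universal elliptic curve. Let $T(n)$ and $T'(n)$ be the Hecke and dual Hecke operators \cite[\S4.9]{kato}. If $N_f\mid M$, put $\Ec_f=\prod_{\ell\mid M}\Ec_\ell(f)$.

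\subsection{Beilinson--Kato classes}
For $1\leq\nu\leq k-1$ and $\xi\in\SL_2(\Z)$, let $\delta(\nu,\xi)\in H$ be the integral Betti class $\delta_{1,M}(k,\nu,\xi)$ of \cite[\S5.5]{kato}. Poincar\'e duality identifies $H$ with homology relative to the cusps. Under it these classes are the Manin symbols, that is, the $\SL_2(\Z)$-translates of the path from $0$ to $\infty$ with monomial coefficients. By the theorem of Manin and Ash--Stevens (see \cite{as} and \cite[Theorem 13.6]{kato}),
\begin{equation}\label{eq:manin}
\text{the classes $\delta(\nu,\xi)$ generate $H$ over $\Oc$.}
\end{equation}

Put $c=1+6Mp$. Let $Z(\nu,\xi)\in\HH^1(H)$ be the $\omega^i$-component of Kato's norm-compatible system of integral classes
\[
\bigl({}_{c,c}z^{(p)}_{1,M,p^n}(k,k-1,\nu,\xi,S)\bigr)_{n\geq1};
\]
see \cite[(8.1.2) and Proposition 8.10]{kato}. Define $\per_\chi$ for $H$ as in \S\ref{subsec:kato}, with the space of modular forms of weight $k$ and level $\Gamma_1(M)$ in place of $S(f)$. Kato's explicit reciprocity law and zeta value formula for $Y_1(M)$ \cite[Theorems 9.6 and 5.6]{kato} state that
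\begin{equation}\label{eq:reciprocity}
\per_\chi\bigl(Z(\nu,\xi)\bigr)=\Bigl(c^2-\frac{c^{k-\nu}}{\chi(c)}\Bigr)\Bigl(c^2-\frac{c^{\nu}}{\chi(c)}\Bigr)\,D(\chi,k-1)\,\delta(\nu,\xi)^\eps,
\end{equation}
where $D(\chi,s)$ is the continuation of $\sum_{(n,Mp)=1}\chi(n)T'(n)n^{-s}$. Accordingly, put
\[
u_\nu=(c^2-c^{k-\nu}\sigma_c)(c^2-c^\nu\sigma_c)\in\Lambda_i .
\]
Since $u_\nu\equiv(1-\sigma_c)^2\pmod\pi$, Lemma \ref{lem:local}.(1) shows that $\pi\nmid u_\nu$.

\subsection{Their images for a newform}
Suppose that $N_f\mid M$. For $t\mid M/N_f$, let $\beta_t\colon H\to V_f$ be the trace along the degeneracy map $Y_1(M)\to Y_1(N_f)$, $\tau\mapsto t\tau$, followed by the projection to $V_f$. By the theory of newforms \cite{li} and the Eichler--Shimura isomorphism, the $\beta_t$ induce a Galois-equivariant isomorphism
\begin{equation}\label{eq:old}
H[1/p]\big/\bigl(T(n)-a_n(f):(n,M)=1\bigr)\ \simeq\bigoplus_{t\mid M/N_f}V_f .
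\end{equation}
This rational statement is all that we need about change of level.

\begin{lem}\label{lem:key}
Let $\varphi\colon H\to V_f$ be any $\Oc[G_\Q]$-linear map with $\varphi\circ T(n)=a_n(f)\varphi$ for all $n$ prime to $M$. Then, in $\HH^1(V_f)$,
\[
\varphi\bigl(Z(\nu,\xi)\bigr)=u_\nu\,\Ec_f\,\z_{\varphi(\delta(\nu,\xi))}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:old} and Schur's lemma, $\varphi$ is an $F_\pi$-linear combination of the $\beta_t$. Both sides are linear in $\varphi$, so we may assume $\varphi=\beta_t$.

This map comes from a morphism of modular curves over $\Q$, an isogeny of universal elliptic curves, and passage to a Hecke quotient. It therefore has Betti and de Rham realizations, which are compatible with the dual exponential and period maps. It also satisfies $\beta_t\circ T'(n)=\overline{a_n(f)}\,\beta_t$ for $(n,M)=1$. By \eqref{eq:reciprocity}, $\per_\chi$ of the left side is
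\[
\Bigl(c^2-\frac{c^{k-\nu}}{\chi(c)}\Bigr)\Bigl(c^2-\frac{c^{\nu}}{\chi(c)}\Bigr)\,L^{(Mp)}(f^*,\chi,k-1)\,\beta_t(\delta(\nu,\xi))^\eps .
\]
By Theorem \ref{thm:kato}.(2) and \eqref{eq:equivariance}, this is also $\per_\chi$ of the right side. Now apply \eqref{eq:unique} to the difference.
\end{proof}

\subsection{Multiplicity one}
Let $\T$ be the $\Oc$-algebra of endomorphisms of $H$ generated by all the $T(n)$ and the diamond operators. It commutes with $G_\Q$.

\begin{thm}[{Faltings--Jordan \cite[Theorem 2.1]{fj}}]\label{thm:fj}
Let $2\leq k\leq p-1$ and $p\nmid M$. Let $\m\subset\T$ be a maximal ideal with residue field $\F$ whose Galois representation is absolutely irreducible. Then $\dim_\F H/\m H=2$.
\end{thm}

The reference computes the dimension of the $\m$-torsion in mod $p$ cohomology. The two forms are equivalent because $(H/\pi)_\m$ is a self-dual $\T$-module, under Poincar\'e duality twisted by the Atkin--Lehner involution. Here one uses that the boundary cohomology vanishes at $\m$ and that $\Sym^{k-2}$ is self-dual mod $p$; cf.\ \cite[Corollary 1.6]{dfg}.

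\subsection{The congruence}
\begin{thm}\label{thm:congruence}
Let $2\leq k\leq p-1$, let $f,g\in S_k(\rb)$, and take $M=(2N_fN_g)^3$. There are lattices $T_f,T_g$ with identifications $T_f/\pi=W=T_g/\pi$ of Galois modules, zeta elements $\z_f\in\HH^1(T_f)$ and $\z_g\in\HH^1(T_g)$, and $u\in\Lambda_i$ with $\pi\nmid u$, such that
\[
x_f=u\,\Ec_f\,\z_f\qquad\text{and}\qquad x_g=u\,\Ec_g\,\z_g
\]
have the same image $\xb$ in $\HH^1_S(W)$.
\end{thm}
\begin{proof}
Let $h$ denote either $f$ or $g$. The series $h^M=\sum_{(n,M)=1}a_n(h)q^n$ is a normalized cusp form of level $\Gamma_1(M)$ and an eigenform for all of $\T$. Let $\wp_h$ be the kernel of its eigensystem $\T\to\Oc$.

These two eigensystems are congruent. Indeed, $\rb$ determines $\psi_h$ and the $a_n(h^M)$ with $p\nmid n$ modulo $\pi$. So $q\,d/dq$ kills the reduction of $f^M-g^M$. A non-zero mod $p$ form killed by $q\,d/dq$ has filtration divisible by $p$ \cite{katz}, so in weight less than $p$ its $q$-expansion is constant. Thus $f^M\equiv g^M\pmod\pi$. Put
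\[
\m=(\pi,\wp_f)=(\pi,\wp_g),\qquad W=H/\m H .
\]

The Galois module $H[1/p]/\wp_h$ is a non-zero quotient of a direct sum of copies of $V_h$, by \eqref{eq:old}. Hence there is a non-zero $\Oc[G_\Q]$-linear map $\varphi_h\colon H\to V_h$ that kills $\wp_hH$. Choose any such map and \emph{define} $T_h=\varphi_h(H)$. Then $\varphi_h$ induces a surjection $W\to T_h/\pi$. It is an isomorphism by Theorem \ref{thm:fj}.

Since $W^\eps\neq0$, by \eqref{eq:manin} there is a symbol $\delta=\delta(\nu,\xi)$ such that $\delta^\eps$ is non-zero in $W$. Then $\varphi_h(\delta)^\eps$ generates $T_h^\eps$, so $\z_h=\z_{\varphi_h(\delta)}$ is a zeta element for $T_h$. With $u=u_\nu$, Lemma \ref{lem:key} gives
\[
x_h=u\,\Ec_h\,\z_h=\varphi_h\bigl(Z(\nu,\xi)\bigr)\in\HH^1(T_h).
\]
As $\HH^1(T_h)$ is free and $\pi\nmid u\Ec_h$, the element $\z_h$ of $\HH^1(T_h)[1/p]$ lies in $\HH^1(T_h)$. Finally, $x_f$ and $x_g$ both reduce to the image of $Z(\nu,\xi)$ under $H\to W$.
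\end{proof}

\section{The \texorpdfstring{$\rH^2$}{H2}-side}\label{sec:H2}
We keep $M$, $S$ and $\Ec_f$ as in \S\ref{sec:zeta}, with $N_f\mid M$.

\begin{prop}\label{prop:imprimitive}
We have $\HH^1_S(T_f)=\HH^1(T_f)$. The module $\HH^2_S(T_f)$ is torsion, and $\chr\HH^2_S(T_f)=\Ec_f\cdot\chr\HH^2(T_f)$.
\end{prop}
\begin{proof}
Let $\mathbf{T}=T_f(1)\otimes_\Oc\Lambda_i$, where $G_\Q$ acts on $\Lambda_i$ by the inverse of the tautological character. By Shapiro's lemma, $\HH^a(T_f)$ is the cohomology of $j_*\mathbf{T}$ on $\Spec\Z[1/p]$, and $\HH^a_S(T_f)$ is that of $\mathbf{T}$ on $\Spec\Z[1/S]$. These are inverse limits of finite groups, so exact sequences pass to the limit.

The sheaf $R^1j_*\mathbf{T}$ is supported at the primes $\ell\mid M$, with stalks $\rH^1(I_\ell,\mathbf{T})=(T_f)_{I_\ell}\otimes\Lambda_i$, and $R^bj_*\mathbf{T}=0$ for $b\geq2$. Since $\Spec\Z[1/p]$ has $p$-cohomological dimension at most $2$, the Leray spectral sequence gives an exact sequence
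\begin{align*}
0&\to\HH^1(T_f)\to\HH^1_S(T_f)\to\bigoplus_{\ell\mid M}\ker\alpha_\ell\\
&\to\HH^2(T_f)\to\HH^2_S(T_f)\to\bigoplus_{\ell\mid M}\coker\alpha_\ell\to0 .
\end{align*}
Now apply Lemma \ref{lem:local}.(2) and Theorem \ref{thm:kato}.(1).
\end{proof}

Let $W=T_f/\pi$. As $\Gal(\Q_S/\Q)$ has $p$-cohomological dimension at most $2$, the cohomology sequence of $0\to T_f\xrightarrow{\pi}T_f\to W\to0$ gives
\begin{gather}
0\to\HH^1_S(T_f)/\pi\to\HH^1_S(W)\to\HH^2_S(T_f)[\pi]\to0,\label{eq:H1}\\
\HH^2_S(T_f)/\pi\simeq\HH^2_S(W).\label{eq:H2}
\end{gather}

\section{The comparison of Iwasawa invariants}\label{sec:lambda}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in S_k(\rb)$ and apply Theorem \ref{thm:congruence} to $f$ and $g=f_0$. By the remarks after Definition \ref{defn:zeta}, we may use the lattices it provides. For $h\in\{f,f_0\}$, put
\[
A_h=\HH^1_S(T_h)/\Lambda_ix_h,\qquad B_h=\HH^2_S(T_h).
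\]
By Proposition \ref{prop:imprimitive}, $\HH^1_S(T_h)$ is free of rank one and
\begin{equation}\label{eq:char}
\begin{aligned}
\chr A_h&=u\,\Ec_h\cdot\chr\bigl(\HH^1(T_h)/\Lambda_i\z_h\bigr),\\
\chr B_h&=\Ec_h\cdot\chr\HH^2(T_h).
\end{aligned}
\end{equation}

(1) Since $\pi\nmid u\Ec_h$, the injection in \eqref{eq:H1} shows that
\begin{equation}\label{eq:mu}
\mu\bigl(\HH^1(T_h)/\Lambda_i\z_h\bigr)=0\iff x_h\notin\pi\HH^1_S(T_h)\iff\xb\neq0 .
\end{equation}
The last condition does not involve $h$. The first holds for $f_0$, so it holds for $f$. Theorem \ref{thm:bound}.(2) then gives $\mu(\HH^2(T_f))=0$.

(2) By (1) and \eqref{eq:char}, $A_h$ and $B_h$ are finitely generated over $\Oc$, and $A_h$ is $\Oc$-free by Weierstrass preparation. Hence
\[
\lambda(A_h)=\dim_\F A_h/\pi,\qquad\lambda(B_h)=\dim_\F B_h/\pi-\dim_\F B_h[\pi].
\]
Dividing the first two terms of \eqref{eq:H1} by $\Lambda_i\xb$ gives an exact sequence
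\[
0\to A_h/\pi\to\HH^1_S(W)/\Lambda_i\xb\to B_h[\pi]\to0 .
\]
Together with \eqref{eq:H2} and \eqref{eq:char}, this yields
\begin{align*}
\lambda\bigl(\HH^1(T_h)/\Lambda_i\z_h\bigr)&-\lambda\bigl(\HH^2(T_h)\bigr)=\lambda(A_h)-\lambda(B_h)-\lambda(u)\\
&=\dim_\F\bigl(\HH^1_S(W)/\Lambda_i\xb\bigr)-\dim_\F\HH^2_S(W)-\lambda(u).
\end{align*}
The last expression is the same for $h=f$ and $h=f_0$.

(3) If Conjecture \ref{conj} holds for one form, the constant in (2) is zero. So for every $f\in S_k(\rb)$ the two characteristic ideals are generated, by (1), by distinguished polynomials of the same degree. One divides the other by Theorem \ref{thm:bound}.(1), so they are equal.
\end{proof}

\appendix
\section{Kato's bound under the residual image hypothesis}\label{app}
We prove Theorem \ref{thm:bound}.(2) for $2\leq k\leq p-1$, the only range in which it is used. This is Kolyvagin's standard argument \cite{rubin}, carried out modulo $\pi$ with one auxiliary prime. A much more general bound appears in the preprint \cite[Theorem A]{xu}, which builds on work of Fan and Wan.

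Apply Theorem \ref{thm:congruence} with $g=f$. By \eqref{eq:mu}, whose proof does not use Theorem \ref{thm:bound}, the hypothesis says that $\xb\neq0$. By \eqref{eq:H2} and Proposition \ref{prop:imprimitive}, it suffices to show that $\HH^2_S(W)$ is finite.

Let $\Q_n$ be the $n$-th layer of the cyclotomic $\Z_p$-extension. Put $U=W(1)\otimes\omega^{-i}$ and $U^*=\Hom(U,\mu_p)$, so that $\HH^m_S(W)=\varprojlim\rH^m(\Q_S/\Q_n,U)$. Since $U^{G_\Q}=0$, the module $\HH^1_S(W)$ is free over $\F[[X]]$. Its quotient by $X^{p^n}$ injects into $\rH^1(\Q_S/\Q_n,U)$. Let $X^a$ be the exact power of $X$ dividing $\xb$. Take $p^n>a$ and put $R=\F[\Gal(\Q_n/\Q)]=\F[X]/X^{p^n}$. The $n$-th layer $\xb_n$ of $\xb$ then satisfies $\dim_\F R\xb_n=p^n-a$.

Let $y\in\rH^1(\Q_S/\Q_n,U^*)$ be non-zero and locally trivial at all places above $S$. We claim that $X^ay=0$.

\emph{Choice of a prime.} As $\SL_2(\F_p)$ is perfect, it lies in $\rb(G_{\Q(\zeta_{p^\infty})})$. Choose $\tau\in G_{\Q(\zeta_{p^\infty})}$ with $\rb(\tau)$ unipotent and non-trivial, and put $L=\Q(U,\zeta_{p^{n+1}})$. The group $\Gal(L/\Q_n)$ has a central element acting as $-1$ on $U$ and $U^*$. Thus a cocycle $b$ representing a non-zero class in $\rH^1(\Q_n,U)$ is non-zero on $G_L$, and $b(G_L)$ spans $U$ by irreducibility. For $\gamma\in G_L$ we have $b(\tau\gamma)\equiv b(\tau)+b(\gamma)$ modulo the line $(\tau-1)U$. So the $\gamma$ with $b(\tau\gamma)\in(\tau-1)U$ lie in one coset of a subgroup of index at least $p$. The same holds for $U^*$.

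Apply this to generators of the socles of $R\xb_n$ and $Ry$. Two such cosets cannot cover $G_L$, so we may choose $\gamma$ outside both. By Chebotarev's theorem there is a prime $q\nmid cMp$ with Frobenius $\tau\gamma$ in a finite Galois extension of $\Q$ that contains $L$ and through which both cocycles factor. Then $q\equiv1\pmod{p^{n+1}}$, and $\Frob_q$ acts on $U$ as $\tau$. The localization $\loc_q$ at the places above $q$ is non-zero on both socles, so it is injective on $R\xb_n$ and on $Ry$.

\emph{The derivative class.} Let $m$ run over the multiples of $p$ prime to $cM$, and let $S_m$ be the set of primes dividing $mM$. By the norm relations \cite[Proposition 8.10]{kato}, the classes
\[
\varphi_f\bigl({}_{c,c}z^{(p)}_{1,M,m}(k,k-1,\nu,\xi,S_m)\bigr)
\]
form an Euler system for $T_f(1)$. Twist it by $\omega^{-i}$ \cite[Proposition 2.4.2]{rubin}. Its class along the tower $(\Q_n)$ is then a unit multiple of $x_f$.

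By \cite[Theorems 4.5.1 and 4.5.4]{rubin}, which make no assumption on the Galois image, there is a class $\kappa\in\rH^1(\Q_n,U)$ that is unramified outside $S\cup\{q\}$ and whose singular part above $q$ is the image of $\loc_q\xb_n$ under the finite-singular map. At each place above $q$ that map is, up to sign, $\tau^{-1}-1\colon U/(\tau-1)U\to U^{\tau=1}$, which is an isomorphism. So the singular parts of $R\kappa$ above $q$ form a space of dimension $p^n-a$.

\emph{Duality.} Local duality above $q$ pairs the singular cohomology of $U$ perfectly with the unramified cohomology of $U^*$, and both have dimension $p^n$. The local pairings of $R\kappa$ with $Ry$ vanish at every other place. By global reciprocity the two are therefore orthogonal above $q$, and $(p^n-a)+\dim_\F Ry\leq p^n$. This proves the claim.

By Poitou--Tate duality, $X^a$ also kills the kernel of
\[
\rH^2(\Q_S/\Q_n,U)\to\bigoplus_{v\mid Mp}\rH^2(\Q_{n,v},U).
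\]
The dimension of the target is bounded independently of $n$, because every prime is finitely decomposed in the cyclotomic $\Z_p$-extension. Hence a power of $X$ kills the finitely generated $\F[[X]]$-module $\HH^2_S(W)$, which is therefore finite. \qed

\end{document}
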